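\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Shortcuts for the Circle: Sharp Asymptotics and a New Plateau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\diam(k)$ be the smallest diameter that the unit circle can have after $k$ chords are added to it as shortcuts. Bae, de Berg, Cheong, Gudmundsson and Levcopoulos computed $\diam(k)$ for $k\le7$ and proved $\diam(k)=2+\Theta(k^{-2/3})$. We find the sharp constant and also the next term:
\[
\diam(k)=2+\Big(\frac{\pi^2}{2k}\Big)^{2/3}-\Big(\frac{13}{36}-\frac1{3\pi}\Big)\Big(\frac{\pi^2}{2k}\Big)^{4/3}+O(k^{-29/21}).
\]
We also determine $\diam(8)$, $\diam(16)$ and $\diam(17)$. The last two are equal, which answers one of their questions. We answer another by solving the problem for every $k$ when all shortcuts must have the same length.
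\end{abstract}

\section{Introduction}

How much can the diameter of a network be reduced by adding a few edges? For the $n$-vertex cycle with edges of unit length, Chung and Garey~\cite{cg} answered this up to an additive constant. In geometric versions of the question, a new edge costs its Euclidean length. Gro{\ss}e et al.~\cite{grosse} gave algorithms for adding one such edge to a path or a tree. De Carufel et al.~\cite{dc} studied paths and cycles in the continuous setting, where the points in the interior of the edges count as well. Recently, Ahn et al.~\cite{ahn} obtained tight bounds for certain continuous problems in which the new connections have length zero.

We consider the problem for the unit circle $C$, introduced by Bae et al.~\cite{bae}. A \emph{shortcut} is a chord of $C$. A path may run along $C$ and along shortcuts, but it enters and leaves a shortcut only at its endpoints. For a set $S$ of shortcuts, $\diam(S)$ is the largest shortest-path distance between two points of $C$, and $\diam(k)=\inf_{|S|=k}\diam(S)$.

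Bae et al.\ determined $\diam(k)$ for $k\le7$ and found the plateau $\diam(6)=\diam(7)=\pi/2+1$. They showed that $\diam(8)\le2.55937$ and that $\diam(k)=2+\Theta(k^{-2/3})$. We know of no later improvement of these bounds. They asked whether $\diam(k)=\diam(k+1)$ for any $k$ other than $0$ and $6$, what can be achieved with shortcuts of equal length, and whether it ever helps to let a path use several shortcuts.

We prove the following.
\begin{itemize}
\item The asymptotic formula in the abstract holds (Theorem~\ref{thm:asym}, our main result). It also holds when paths are restricted to one shortcut, so combining shortcuts does not affect the terms displayed.
\item We have $\diam(8)=2.55542\ldots$ (Theorem~\ref{thm:eight}). In particular, the configuration in~\cite{bae} is not optimal.
\item There is another plateau: $\diam(16)=\diam(17)=2.35482\ldots$ (Theorem~\ref{thm:sixteen}).
\item For shortcuts of equal length we find the optimal diameter for every $k$. It is constant from $k=16$ on (Theorem~\ref{thm:equal}).
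\end{itemize}

From~\cite{bae} we take the translation of the problem into covering a strip by rectangles, and the method of comparing areas and lengths of horizontal lines. An area count gives the leading asymptotic term. The second term depends in addition on a rounding loss: a row of rectangles has an integral number of members, and on average half a rectangle is wasted per row. The main work is to show that no covering, arranged in rows or not, avoids this loss. Lower bounds caused by rounding are known in square packing~\cite{rv}, although our argument is different.

The numerical values used in Sections~\ref{sec:eight}--\ref{sec:equal} are collected in the appendix.

\section{The boxes of a shortcut}

A shortcut of length $a$ cuts off an arc of length $\alpha(a)=2\arcsin(a/2)$. Its \emph{gain} is $g(a)=\alpha(a)-a$. The power series of $g$ begins with $a^3/24$ and has non-negative coefficients. Hence $g$ is convex and superadditive, $g(a)/a$ is increasing, and $g(a)\le a^2/2$ on $[0,2]$. The gain of a path is the sum of the gains of its shortcuts. Let $d(p,q)$ be the distance along $C$. Replacing shortcuts by arcs shows that $d(p,q)$ is at most the length plus the gain of any path from $p$ to $q$. We only consider paths that use each shortcut at most once.

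Fix a target diameter $D\in(2,\pi)$ and put $h=\pi-D$. As in~\cite{bae}, the point $(\theta,\xi)$, with $\theta$ taken modulo $2\pi$, represents the pair $(\theta-\xi/2,\ \theta+\pi+\xi/2)$, whose distance along $C$ is $\pi-|\xi|$. The point $(\theta+\pi,-\xi)$ represents the reversed pair. Only the pairs in the \emph{strip} $|\xi|\le h$ matter. The \emph{line at depth} $z$ is the line $\xi=h-z$. It has length $2\pi$, and a path shorter than $D$ for a pair on this line has gain greater than $z$. The lines at depth $0$ and $h$ are the \emph{boundary} and the \emph{middle line}.

The endpoints of a shortcut $s$ of length $a$ are represented by two points $(\theta_s,t)$ and $(\theta_s+\pi,-t)$, where $t=\pi-\alpha(a)$ is the \emph{level} of $s$. The \emph{radius} of $s$ is
\[
r=D-a=r(t),\qquad\text{where}\quad r(t)=D-2\cos(t/2).
\]
The \emph{upper box} of $s$ of radius $R$ is the rectangle $|\theta-\theta_s|\le R/2$, $|\xi-t|\le R$. It has width $R$ and height $2R$. The \emph{lower box} is its translate centered at $(\theta_s+\pi,-t)$. The functions $r(t)$ and $t\pm r(t)$ are increasing on $[0,\pi]$, and
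\begin{equation}\label{eq:bottom}
t-r=h-g(a).
\end{equation}
So for $R=r+\gamma$ the upper box reaches down to depth $g(a)+\gamma$, and the lower box reaches up to depth $2h-g(a)-\gamma$.

For $\gamma=0$ the next lemma is the description of the region of a shortcut in~\cite[Section~2]{bae}.

\begin{lemma}\label{lem:box}
Let $s$ be a shortcut of length $a$ and radius $r$.
\begin{enumerate}
\item[(a)] Every pair in a box of $s$ of radius $r$ is joined by a path of length at most $D$ that uses only $s$.
\item[(b)] Suppose that a pair in the strip is joined by a path of length at most $D$ that uses $s$, and that the other shortcuts on the path have total gain $\gamma<2a$. Then the pair lies in a box of $s$ of radius $r+\gamma$, and in its interior if the path is shorter than $D$.
\end{enumerate}
The condition $\gamma<2a$ holds whenever $s$ is a longest shortcut on the path.
\end{lemma}
\begin{proof}
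Let $(u,v)$ be the pair $(\theta_s,t)$; the other orientation is symmetric. The pair $(u+\mu,v+\nu)$ is represented by $(\theta,\xi)=(\theta_s+\frac{\mu+\nu}2,\ t+\nu-\mu)$, and $|\mu|+|\nu|=\max(2|\theta-\theta_s|,|\xi-t|)$. This gives (a).

In (b), replacing the other shortcuts by arcs shows that the pair is $(u+\mu,v+\nu)$ with $|\mu|+|\nu|\le r+\gamma$, strictly so if the path is shorter than $D$. Its coordinate $\xi$ is congruent to $t+\nu-\mu$ modulo $2\pi$. The two are equal, because $h+t+r+\gamma=2\pi-\alpha(a)-a+\gamma<2\pi$. Finally, if $s$ is a longest shortcut on the path, then $\gamma\le r\,g(a)/a\le\pi a/2$.
\end{proof}

\section{Eight shortcuts}\label{sec:eight}

Let $t_0\approx0.030512$ be the root in $(0,1)$ of $t+\cos(t/2)+\cos(\cos(t/2))=\pi/2$.

\begin{theorem}\label{thm:eight}
We have $\diam(8)=(\pi-t_0)/2+\cos(t_0/2)=2.55542\ldots$
\end{theorem}

In this section $D$ denotes this value. Put $r_0=r(t_0)$ and $b=2\cos(\cos(t_0/2))$. The equation for $t_0$ gives
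\begin{equation}\label{eq:eight}
t_0+r_0=h,\qquad g(b)=2t_0,\qquad 6r_0+2(D-b)=2\pi .
\end{equation}

\subsection{The construction}

Place six shortcuts of level $t_0$ so that their upper boxes tile $[0,6r_0]\times[-h+2t_0,h]$. Since $6r_0>\pi$, their lower boxes cover $[6r_0,2\pi]\times[-h,h-2t_0]$. By~\eqref{eq:eight}, two shortcuts of length $b$ suffice to cover $[6r_0,2\pi]\times[h-2t_0,h]$. So the half $\xi\ge0$ of the strip is covered, and the diameter is at most $D$.

\subsection{Optimality}

Suppose that $\diam(S)<D$, where $S=\{s_1,\dots,s_8\}$ has lengths $a_1\ge\dots\ge a_8$, radii $r_i$ and gains $g_i$. Deleting $s_8$ increases distances by at most $g_8$. Since $\diam(7)=\pi/2+1$ by~\cite{bae}, and $D+g(0.7)<\pi/2+1$, we have $a_8>0.7$. Hence a shortcut longer than $1.86$ never shares a shortest path with another shortcut.

Choose a shortest path for every pair in the strip, and charge the pair to the shortcut of smallest index on that path. Let $\Gamma_i$ be the maximum of $g_i$ and the gains of the paths charged to $s_i$, and put $R_i=r_i+\Gamma_i-g_i$. Note that $\Gamma_8=g_8$. By Lemma~\ref{lem:box}, on the line at depth $z$ the shortcut $s_i$ covers nothing if $\Gamma_i\le z$, length at most $R_i$ if $\Gamma_i\le2h-z$, and length at most $2R_i$ otherwise. In the last case we call $s_i$ \emph{double} at depth $z$.

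The function $G(a)=g(a)+g(D-a)$ is increasing on $[D/2,2]$. If $a_i\ge D/2$, then $\Gamma_i\le G(a_i)$ and $R_i\le\alpha(D-a_i)$. Otherwise $\Gamma_i\le Dg_i/a_i\le G(D/2)$. Evaluating $G$ at $1.6$, $1.79$ and $1.86$, and $g$ at $1.89$, we obtain
\begin{align*}
\Gamma_i>0.3&\ \Longrightarrow\ R_i<1,\\
\Gamma_i>0.45&\ \Longrightarrow\ a_i>1.79\ \Longrightarrow\ R_i<0.786,\\
\Gamma_i>h&\ \Longrightarrow\ a_i>1.89\ \Longrightarrow\ R_i=r_i<0.6655 .
\end{align*}
In particular, a shortcut of level $t$ is double at depth $z\le h$ exactly when $r(t)-t>h-z$, so the double shortcuts are the longest ones. Being double at depth $0.45$, $0.3$ or $0.18$ forces $R_i<0.613$, $0.577$ or $0.5616$, respectively.

Put $\Lambda=R_1+\dots+R_6$.

\begin{lemma}\label{lem:eight1}
We have $a_6>1.89$, $\Lambda<3.551$ and $a_8>b$.
\end{lemma}
\begin{proof}
The middle line shows that $a_5>1.89$, since $8\cdot0.6655<2\pi$. Depth $0.45$ shows that $a_6>1.79$, since $10\cdot0.613<2\pi$. Thus $\Lambda<4.114$.

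Consider the lines at depths $0$ and $2t_0$ together. A shortcut that is double at depth $2t_0$ has level below $t_0$, and so it misses the boundary. Hence $s_i$ covers at most $2R_i$ of the total length $4\pi$, and at most $R_i$ if $\Gamma_i\le2t_0$. So $s_8$ covers at most $2(D-b)$ if $a_8>b$, and at most $r_8<1.856$ otherwise. In both cases
\begin{equation}\label{eq:twolines}
\Lambda+R_7\ge2\pi-(D-b)>4.808 .
\end{equation}

Suppose that $\Gamma_7>0.3$, so that $R_7<1$. The boundary gives $r_8>2\pi-5.114$, whence $a_8<1.4$ and $g_8<0.18$. At depth $0.18$ at least three shortcuts must then be double, as $5.114+2\cdot0.5616<2\pi$. But now $\Lambda+R_7<3\cdot0.5616+2\cdot0.6655+0.786+1<4.802$, contradicting~\eqref{eq:twolines}.

So depth $0.3$ is covered by $s_1,\dots,s_6$. Five of them are double there, as $8\cdot0.577+0.6655+0.786<2\pi$. These five cover at most $5.77$ of the middle line. Therefore $\Gamma_6>h$, which gives $a_6>1.89$ and $\Lambda<5\cdot0.577+0.6655<3.551$.

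Finally, suppose that $a_8\le b$. We have $\Gamma_7\le2g_7$ and $R_7\le r_7+2t_0<2$. If $\Gamma_7>2t_0$, then $a_7>0.87$ and $R_7<1.75$. Either way, $s_7$ covers less than $3.5$ of the two lines above. In total less than $2\cdot3.551+3.5+1.856<4\pi$ is covered, a contradiction.
\end{proof}

The only shortcuts that can now share a shortest path are $s_7$ and $s_8$. Put $\gamma=g_7+g_8$. Let $B$ be the length of the part of the boundary charged to $s_7$ or $s_8$, so that $\Lambda+B\ge2\pi$.

\begin{lemma}\label{lem:eight2}
There is a $w\ge0$ such that the pairs whose paths use both $s_7$ and $s_8$ have length at most $w$ on every line, and $B\le r_7+r_8-\max(0,w-\gamma/2)$.
\end{lemma}
\begin{proof}
If there is no such path, take $w=0$. Otherwise, such a path runs along $C$ for less than $D-2b<0.4$. Its endpoints are at least $D$ apart along $C$, so it traverses both shortcuts in the same rotational direction. Hence the arcs of $s_7$ and $s_8$ follow each other with a gap $x$, where $|x|<0.4$ and $x<0$ means that they overlap. The order and the gap are determined by $S$.

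The two shortcuts therefore act as a single shortcut of length $a_7+a_8+|x|$ that cuts off an arc of length $\alpha(a_7)+\alpha(a_8)+x$. As in Lemma~\ref{lem:box}, the pairs with $\xi\ge0$ that use it lie in a box of radius $w=D-a_7-a_8-|x|$, centered at depth $\gamma-w-(|x|-x)$. Horizontally, its center lies between $\theta_{s_7}$ and $\theta_{s_8}$, which are $(\alpha(a_7)+\alpha(a_8))/2+x$ apart. So this box and the upper boxes of $s_7$ and $s_8$ fit in a $\theta$-interval of length
\[
D+\gamma/2+x=r_7+r_8+\gamma/2-w-(|x|-x).
\]
This length is an upper bound on $B$. If the new box meets the boundary, then $\gamma\le2w+|x|-x$, and the bound is at most $r_7+r_8$. If it does not, then $B\le r_7+r_8$ trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
From $r_7+r_8\ge2\pi-\Lambda$ we get $a_7+a_8-b<1.3$, and convexity gives $\gamma\le g(b)+g(1.3)<0.18$. So depth $0.18$ is covered by $s_1,\dots,s_6$. All six are double there, as $10\cdot0.5616+0.6655<2\pi$. Thus $r_i<0.5616$ for $i\le6$. Repeating the estimate with this bound gives $a_7+a_8-b<1.12$ and $\gamma<0.13$.

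At depth $g_7$, neither $s_7$ nor $s_8$ covers anything on its own. If $s_6$ is not double at this depth, then $w\ge2\pi-11\cdot0.5616>0.105$, and
\[
\Lambda+B<6\cdot0.5616+2(D-b)-0.04<2\pi ,
\]
which is impossible. So for $i\le6$ we have $g_i>2h-g_7=g(D-r_0)-(g_7-g(b))$. Since $g'>9$ on $[1.99,2)$ and $g'<0.21$ on $[b,1.12]$, it follows that $r_i\le r_0+\frac{0.21}9(a_7-b)$. Using $a_8>b$ and~\eqref{eq:eight}, we reach the contradiction
\[
\Lambda+B<6r_0+0.14(a_7-b)+2(D-b)-(a_7-b)\le2\pi .\qedhere
\]
\end{proof}

\section{Sixteen and seventeen shortcuts}\label{sec:sixteen}

Let $\tau\approx0.393385$ be the root of $3\tau+2\cos(\tau/2)=\pi$.

\begin{theorem}\label{thm:sixteen}
We have $\diam(16)=\diam(17)=\pi-2\tau=2.35482\ldots$
\end{theorem}

In this section $D=\pi-2\tau$, so that $h=2\tau$ and $r(\tau)=\tau$. The upper box of a shortcut of level $\tau$ extends exactly from the middle line to the boundary. Since $16\tau>2\pi$, sixteen equally spaced shortcuts of this level achieve diameter at most $D$.

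For the lower bound, suppose that $|S|\le17$ and $\diam(S)<D$.

\subsection{An area inequality}

Call a shortcut of length $a$ \emph{tiny} if $a\le0.4$, \emph{big} if $a\ge D-0.4$, and \emph{medium} otherwise. A big shortcut is \emph{central} if its level is below $\tau$. The medium shortcuts and the remaining big ones are \emph{outer}. Let $n$ and $m$ be the numbers of central and outer shortcuts. A central shortcut has $r<\tau$, and its boxes of radius $r$ miss the boundary. An outer shortcut has $r\ge\tau$ and gain at most $h$.

On a shortest path, a big shortcut can only be accompanied by tiny ones, of total length below $0.4$. A shortest path without a big shortcut has gain at most $g(D-0.4)+g(0.4)<h$, by convexity.

Let $\eta\le g(0.4)<0.00272$ bound the total gain of the tiny shortcuts on any shortest path that contains a big one. Let $\zeta$ bound their total gain on an arbitrary shortest path. Put $R(s)=r+\eta$ for big $s$ and $R(s)=\alpha(r)$ for medium $s$.

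A pair in the strip that uses a big shortcut $s$ lies in a box of $s$ of radius $R(s)$. Lemma~\ref{lem:box} also applies to every medium shortcut $s$ on a shortest path, because the path has gain less than $h<0.8$. For the same reason, the lower box given by the lemma stays below the middle line. So the pairs with $\xi\ge0$ that use $s$ have $\theta$ in a fixed interval $J_s$ of length $R(s)$.

\begin{lemma}\label{lem:area}
Let $\Lambda$ be the sum of $R(s)$ over the outer shortcuts. Then
\begin{equation}\label{eq:area}
2\pi(h-\zeta)+\Lambda/8\le(n+m)(\tau h+1.58\eta)+m\tau/8 .
\end{equation}
\end{lemma}
\begin{proof}
We bound the area of the band $0\le\xi\le h-\zeta$. A central shortcut covers area at most $2(\tau+\eta)^2\le\tau h+1.58\eta$ of it. An outer big shortcut of length $a$ covers at most $A(s)=(r+\eta)(g(a)+\eta)$, by~\eqref{eq:bottom}. If a pair $(\theta,\xi)$ uses no big shortcut, then $h-\zeta-\xi$ is less than the sum of the gains of the medium shortcuts with $\theta\in J_s$. Integrating over $\theta$, these pairs have area at most the sum of $A(s)=\alpha(r)g(a)$ over the medium shortcuts.

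It remains to show that every outer shortcut satisfies
\[
A(s)+R(s)/8\le\tau(h+\tfrac18)+1.58\eta .
\]
Let $s$ be big. The function $(D-a)(g(a)+\frac18)$ is increasing on $[D-0.4,D-\tau]$, as its derivative is at least $\tau g'(1.95)-h-\frac18>0$. So it is at most $\tau(h+\frac18)$. The terms with $\eta$ add $\eta(r+g(a)+\frac18+\eta)\le1.58\eta$.

For medium $s$ we need $\alpha(D-a)(g(a)+\frac18)\le\tau(h+\frac18)=0.3586\ldots$ Both factors are convex in $a$, and they have the following upper bounds.
\[
\begin{array}{c|ccccc}
a&0.4&1&1.6&1.85&D-0.4\\\hline
X\ge\alpha(D-a)&2.716&1.489&0.7741&0.5104&0.4028\\
Y\ge g(a)+\frac18&0.1278&0.1722&0.3796&0.6371&0.8859
\end{array}
\]
Between adjacent columns $(X,Y)$ and $(X',Y')$, bound each factor by linear interpolation. The product of the two bounds is a convex combination of $XY$, $(XY'+X'Y)/2$ and $X'Y'$. All these numbers are below $0.357$.
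\end{proof}

\subsection{Counting the tiny shortcuts}

\begin{proof}[Proof of Theorem~\ref{thm:sixteen}]
We distinguish three cases.

\emph{No tiny shortcut.} Take $\eta=\zeta=0$. The boundary is covered by outer shortcuts, so $\Lambda\ge2\pi$. The middle line is covered by central shortcuts, so $2n\tau\ge2\pi$, which gives $n\ge8$ and $m\le9$. Now~\eqref{eq:area} says that $2\pi(h+\frac18)\le17\tau h+9\tau/8$. The left side exceeds $5.72$ and the right side is below $5.71$.

\emph{At least two tiny shortcuts.} Here $n+m\le15$, and we take $\eta=g(0.4)$ and $\zeta=0.016>D\,g(0.4)/0.4$. The line at depth $\zeta$ is covered by central and outer shortcuts, and no lower box reaches it. So $\Lambda+n(\tau+\eta)\ge2\pi$. Now~\eqref{eq:area} gives $2\pi(h-\zeta+\frac18)\le15(\tau(h+\frac18)+1.71\eta)$. The left side exceeds $5.62$ and the right side is below $5.46$.

\emph{Exactly one tiny shortcut $s_0$, of length $a_0$.} Here $n+m\le16$, and we take $\eta=\zeta=g(a_0)$. Rotate so that the midpoint of the arc of $s_0$ is the point $0$. We use two facts.
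\begin{enumerate}
\item[(i)] No shortest path starting at $0$ uses $s_0$, since both endpoints of $s_0$ are at distance $\alpha(a_0)/2<a_0$ from $0$.
\item[(ii)] If a shortest path uses $s_0$ and a big shortcut of radius $r$, then one of its ends is at distance less than $r-a_0+\alpha(a_0)/2\le r-0.49a_0$ from $0$ along $C$.
\end{enumerate}

Write the pairs on the boundary as $\{\varphi-D/2,\varphi+D/2\}$ with $|\varphi|\le\pi$. If such a pair uses no outer shortcut, then it uses $s_0$, alone or with a central shortcut. By Lemma~\ref{lem:box} and (ii), this implies $|\varphi|<D/2+\tau=\pi/2$. So the intervals of length $R(s)$ belonging to the outer shortcuts cover the half $|\varphi|\ge\pi/2$. By (i), they also cover the two points $\varphi=\pm D/2$. These points lie in the other half, at distance at least $\tau$ from its ends, and every interval has length at least $\tau$. An interval containing one of the points therefore has length at least $\tau$ in that half, and an interval containing both has at least $2\tau$. Hence $\Lambda\ge\pi+2\tau$, and~\eqref{eq:area} yields
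\begin{equation}\label{eq:one}
\big(\pi-(14-n)\tau\big)/8\le(16\tau-2\pi)h+(16\cdot1.58+2\pi)\eta<0.0087+31.6\,\eta .
\end{equation}

Next consider the antipodal pairs $\{p,p+\pi\}$, with $p$ taken modulo $\pi$. Each of them uses a central shortcut alone, or else a big shortcut and $s_0$. In the second case $|p|<\rho=0.4-0.49a_0$ by (ii). A central shortcut alone serves an interval of length less than $\tau$. By (i), one of these intervals contains $0$, and its union with $(-\rho,\rho)$ has length at most $\rho+0.4$. Therefore
\[
(n-1)\tau\ge\pi-0.8+0.49a_0 .
\]
This gives $n\ge7$, and $n\ge8$ if $a_0\ge0.1$. If $a_0\ge0.1$, the left side of~\eqref{eq:one} exceeds $0.097$ and the right side is below $0.095$. If $a_0<0.1$, the left side exceeds $0.048$ and the right side is below $0.011$.

Every case leads to a contradiction.
\end{proof}

\section{Shortcuts of equal length}\label{sec:equal}

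Let $\diam_=(k)$ be the optimal diameter for $k$ shortcuts of a common length. For $k\le7$ it equals $\diam(k)$, because the optimal configurations in~\cite{bae} have equal lengths.

\begin{theorem}\label{thm:equal}
With $\tau$ as in Section~\ref{sec:sixteen},
\[
\diam_=(k)=\begin{cases}\pi/2+1&\text{for }6\le k\le9,\\ 2\pi/k+2\cos(\pi/k)&\text{for }10\le k\le15,\\ \pi-2\tau&\text{for }k\ge16.\end{cases}
\]
\end{theorem}
\begin{proof}
Six diameters achieve $\pi/2+1$~\cite{bae}. Suppose that $k$ shortcuts of length $a$ and level $t$ have diameter less than some $D<\pi/2+1$. If $2a\le D$, then every shortest path has gain at most $2g(D/2)<0.24<h$, which is not enough for the middle line. So $2a>D$, and no shortest path uses two shortcuts. The boxes must reach both the middle line and the boundary. The lower boxes miss the boundary, because $r(t)-t\le D-2<h$. Hence
\[
t\le r(t),\qquad t+r(t)\ge h,\qquad k\,r(t)\ge2\pi .
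\]
Conversely, under these conditions $k$ equally spaced shortcuts of level $t$ achieve diameter at most $D$.

Define $\rho$ by $r(\rho)=\rho$, that is, $D=\rho+2\cos(\rho/2)$. The first condition says that $t\le\rho$, and the other two become easier to satisfy as $t$ grows. So the conditions can be met if and only if $\rho\ge\max(\tau,2\pi/k)$. The maximum is $\tau$ exactly when $k\ge16$, and the resulting value of $D$ is below $\pi/2+1$ exactly when $k\ge10$.
\end{proof}

\section{A two-term asymptotic formula}\label{sec:asym}

Let $K(\eps)$ be the least number of shortcuts that achieve diameter at most $D=2+\eps$.

\begin{theorem}\label{thm:asym}
As $\eps\to0$,
\begin{equation}\label{eq:K}
K(\eps)=\frac{\pi^2}2\,\eps^{-3/2}-\Big(\frac{13\pi^2}{48}-\frac\pi4\Big)\eps^{-1/2}+O(\eps^{-3/7}).
\end{equation}
Consequently, with $\lambda_k=(\pi^2/(2k))^{2/3}$,
\[
\diam(k)=2+\lambda_k-\Big(\frac{13}{36}-\frac1{3\pi}\Big)\lambda_k^2+O(k^{-29/21}).
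\]
Both formulas remain true if no path may use more than one shortcut.
\end{theorem}

Throughout, $\eps$ is sufficiently small, all implied constants are absolute, and $X\asymp Y$ means that $X/Y$ lies between two positive constants. We allow negative levels $t$ in order to describe lower boxes.

\subsection{Straightening the strip}

We change the vertical coordinate so that all boxes have height close to one. Put
\[
\omega=\sqrt{D^2-4},\qquad\Omega=\frac{\omega}{1+\eps/3},\qquad P=\frac\pi\Omega,\qquad
E(y)=2\arctan\Big(\frac{D+2}\omega\tan\frac y4\Big).
\]
The angle $E$ is the eccentric anomaly of Kepler's problem. Direct calculation gives
\begin{equation}\label{eq:kepler}
E'(y)=\frac{\omega}{2r(y)},\qquad\frac1{r(y)}=\frac{D+2\cos E(y)}{\omega^2}.
\end{equation}
The new coordinate $u$, and the function $f$ that will describe the inverse width of a box, are
\[
u(y)=\frac{E(y)}\Omega-\frac y8,\qquad
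f(x)=(1+\eps)\frac{D+2\cos\Omega x}{\omega^2}-1=A+B\cos\Omega x .
\]
Here $A=\frac1{2\eps}-\frac38+O(\eps)$, $B=\frac1{2\eps}+\frac38+O(\eps)$ and $\Omega=2\sqrt\eps\,(1-\frac5{24}\eps+O(\eps^2))$. Substituting these values shows that~\eqref{eq:K} is equivalent to
\begin{equation}\label{eq:goal}
K(\eps)=2\pi PA+P/2+O(P^{6/7}).
\end{equation}

For $|x|\le P$ write $z=P-|x|$. Then $f(x)=A-B+2B\sin^2(\Omega z/2)$, so
\begin{equation}\label{eq:f}
f(x)\asymp z^2\quad\text{and}\quad f'(x)=O(z)\qquad\text{for }z\ge2 .
\end{equation}
Also, $u(y)=P-O(1)$ whenever $y\asymp1$ and $y\le1$.

\begin{lemma}\label{lem:straight}
Let $|t|\le\frac12$, $r=r(t)$ and $R=r+O(r^3)$. Then $u(t+R)-u(t-R)=1+O(r^2)$. Moreover, if $\sigma=\frac12(u(t+R)+u(t-R))+O(r^{3/2})$, then $f(\sigma)=1/r+O(r)$.
\end{lemma}
\begin{proof}
We have $r\asymp\eps+t^2$, and at the point $t$,
\[
r'=t/2+O(r^{3/2}),\qquad r'^2=r-\eps+O(r^2),\qquad r''=\tfrac12+O(r).
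\]
For $j\le4$, the $j$-th derivative of $1/r(y)$ is $O(r^{-1-j/2})$ on $[t-R,t+R]$. Taylor's formula and~\eqref{eq:kepler} give
\[
\frac{E(t+R)-E(t-R)}\omega=\frac Rr+\frac{R^3}6\Big(\frac{2r'^2}{r^3}-\frac{r''}{r^2}\Big)+O(r^2)=1+\frac r4-\frac\eps3+O(r^2).
\]
Multiplying by $1+\eps/3$ and subtracting $R/4$ proves the first claim.

Similarly, $\frac12(E(t+R)+E(t-R))/\Omega=E(t)/\Omega-r'/4+O(r^{3/2})$, and so
\[
\sigma=E(t)/\Omega-r'/2+O(r^{3/2}).
\]
Let $v(x)=(D+2\cos\Omega x)/\omega^2$. By~\eqref{eq:kepler}, at $x=E(t)/\Omega$ we have $v=1/r$ and $v'=-(2r'/r)(1+O(\eps))$. Since $v''=O(1)$ everywhere,
\[
v(\sigma)=\frac1r+\frac{r'^2}r+O(r)=\frac{1-\eps}r+1+O(r).
\]
Hence $f(\sigma)=(1+\eps)v(\sigma)-1=1/r+O(r)$.
\end{proof}

\subsection{Rounding errors}

Let $L=\lfloor P^{2/3}\rfloor$. A \emph{block} is an interval $[b,b+L]$, with $b$ an integer, on which $P^{6/7}\le|x|\le P-P^{6/7}$. Each of $[0,P]$ and $[-P,0]$ can be filled by non-overlapping blocks, up to a remainder of length $O(P^{6/7})$. We write $\{x\}$ for the fractional part of $x$.

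\begin{lemma}\label{lem:round}
Let $[b,b+L]$ be a block and $x\in[b,b+1]$. Let $F(j)=c+\operatorname{Re}(\beta e^{i\Omega(x+j)})$, where $c$ is real and $\beta=2\pi B(1+O(\Omega))$ is complex. If $x_j=F(j)+O(P^{-1/7})$ for $0\le j<L$, then
\[
\sum_{j=0}^{L-1}\{-x_j\}=L/2+O(LP^{-1/7}).
\]
\end{lemma}
\begin{proof}
We have $F'''(j)=2\pi B\Omega^3(\sin\Omega(x+j)+O(\Omega))$ and $B\Omega^2\asymp1$. On the block, the sine has absolute value at least $2P^{-1/7}$ and varies by $O(P^{-1/3})$. So $|F'''|\asymp\mu$ on $[0,L]$, for some $\mu$ with $\mu=O(P^{-1})$ and $1/\mu=O(P^{8/7})$.

Van der Corput's third derivative test~\cite[Theorem~5.11]{tit} states that $|\Phi'''|\asymp\mu$ on $[0,L]$ implies $\sum_{j<L}e^{2\pi i\Phi(j)}=O(L\mu^{1/6}+L^{1/2}\mu^{-1/6})$. The Erd\H os--Tur\'an inequality~\cite[Chapter~2, Theorem~2.5]{kn} bounds the discrepancy of the numbers $F(j)$ modulo one, for any $H\ge1$, by a constant times
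\[
\frac1H+\sum_{1\le\nu\le H}\frac1{\nu L}\Big|\sum_{j<L}e^{2\pi i\nu F(j)}\Big|
=O\Big(\frac1H+(H\mu)^{1/6}+L^{-1/2}\mu^{-1/6}\Big).
\]
For $H=P^{1/7}$ this is $O(P^{-1/7})$. Moving every point by $O(P^{-1/7})$ changes the discrepancy by $O(P^{-1/7})$. So the mean of $\{-x_j\}$ is $\frac12+O(P^{-1/7})$.
\end{proof}

\subsection{The upper bound}

We stack rows of boxes. Let $t_0=0$ and $r_j=r(t_j)$. As long as $t_j+r_j<h$, define $t_{j+1}$ by $t_{j+1}-r_{j+1}=t_j+r_j$. This is possible because $t-r(t)$ increases from $-\eps$ to $h$ on $[0,\pi]$. Row $0$ consists of $\lceil\pi/r_0\rceil$ equally spaced diameters, and row $j\ge1$ of $\lceil2\pi/r_j\rceil$ equally spaced shortcuts of level $t_j$. Their boxes cover the strip, so every pair has a path of length at most $D$ with at most one shortcut.

Choose $J$ with $\frac14\le t_J\le\frac12$. The rows after row $J$ have radius bounded below by a positive constant, so together they contain $O(1)$ shortcuts. For $j\le J$ we have $\sum_{i\le j}r_i^2\le r_j(t_j+r_j)=O(r_j^{3/2})$. Summing the first claim of Lemma~\ref{lem:straight} over the rows, and using that $u$ is odd, gives
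\[
\tfrac12\big(u(t_j+r_j)+u(t_j-r_j)\big)=j+O(r_j^{3/2}).
\]
Hence $J=P+O(1)$, and the second claim gives $1/r_j=f(j)+O(r_j)$. As $\sum_j r_j=O(1)$, the number of shortcuts is
\[
\pi\sum_{|j|\le J}f(j)+\sum_{j=1}^J\{-2\pi/r_j\}+O(1).
\]
The first sum satisfies
\[
\sum_{|j|\le J}f(j)=(2J+1)A+B\,\frac{\sin((J+\frac12)\Omega)}{\sin(\Omega/2)}=2PA+(2J+1-2P)(A-B)+O(1)=2PA+O(1).
\]
On a block we have $r_j=O(P^{-12/7})$ by~\eqref{eq:f}, so Lemma~\ref{lem:round} applies with $F=2\pi f(b+\cdot)$. The second sum is therefore $P/2+O(P^{6/7})$. This proves the upper bound in~\eqref{eq:goal}.

\subsection{The lower bound}

Let $S$ be any set of shortcuts with $\diam(S)\le D$. Paths may use any number of shortcuts.

Put $\tilde u(y)=u(y)-c_1\int_0^yr(y')\,dy'$. For $|t|\le\frac12$, $r=r(t)$ and $R=\alpha(r)=r+O(r^3)$, the integral of $r(\cdot)$ over $[t-R,t+R]$ is $\asymp r^2$. By Lemma~\ref{lem:straight}, we can fix the constant $c_1$ so that $\tilde u(t+R)-\tilde u(t-R)\le1$. On this interval $\tilde u-u=O(r^{3/2})$. We then fix a small constant $y_0>0$ such that $\tilde u$ is increasing on $[-2y_0,2y_0]$.

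Consider a shortest path for a pair $(\theta,\xi)$, and let $a$ be the length of its longest shortcut. Then $\pi-|\xi|\le D\alpha(a)/a$. The ratio $\alpha(a)/a$ is increasing, and it reaches $\pi/2$ only at $a=2$. So there is a constant $y_1\in(0,y_0]$ such that this shortcut has level at most $y_0$ whenever $|\xi|\le y_1$. The other shortcuts on the path have total length at most $r$, and so total gain at most $g(r)$. By Lemma~\ref{lem:box}, the band $|\xi|\le y_1$ is covered by the boxes of radius $\alpha(r)$ of the shortcuts of level at most $y_0$. There are at most $2|S|$ such boxes.

In the coordinate $\tilde u$, the vertical range of box number $i$ has length at most one. Let $\sigma_i$ be its midpoint. By Lemma~\ref{lem:straight}, the box has width $(1+O(f(\sigma_i)^{-2}))/f(\sigma_i)$. Define
\[
n(x)=\#\{i:x<\sigma_i\le x+1\},\qquad W(x)=\sum_{x<\sigma_i\le x+1}\frac1{f(\sigma_i)} .
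\]
Let $U=P-c_2$ for a large constant $c_2$. For $|x|\le U$, the line $\tilde u=x+\frac12$ lies in the band, and it only meets boxes with $\sigma_i\in[x,x+1]$. By~\eqref{eq:f} and the right-continuity of $W$, there is a constant $c_3$ such that the \emph{excess}
\[
X(x)=f(x+1)\big(W(x)-2\pi+c_3z^{-4}\big),\qquad z=P-|x|,
\]
is non-negative for all $|x|\le U$. It measures, in boxes, how much width is wasted on this line.

The next lemma is the key step. The idea is that a covering with little excess must nearly repeat itself from one row to the next. The excess is then determined modulo one, and Lemma~\ref{lem:round} applies to it.

\begin{lemma}\label{lem:excess}
For every block, $\int_b^{b+L}X(x)\,dx\ge L/2-O(LP^{-1/7})$.
\end{lemma}
\begin{proof}
We may assume that the integral is at most $L$. It equals $\int_b^{b+1}\sum_{j<L}X(x+j)\,dx$. So it suffices to prove $\sum_{j<L}X(x+j)\ge L/2-O(LP^{-1/7})$ for each $x\in[b,b+1]$, and we may assume that this sum is at most $L$ as well.

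Put $z=P-|b|\ge P^{6/7}$. For $y$ in the block we have $P-|y|\asymp z$, and so
\begin{equation}\label{eq:W}
|W(y)-2\pi|=O\big(z^{-2}(X(y)+1)\big).
\end{equation}
For $0\le w\le1$, let $Q_y(w)$ be the sum of $1/f(\sigma_i)$ over $y<\sigma_i\le y+w$. These functions satisfy two identities:
\begin{gather}
n(y)=f(y+1)W(y)-\int_0^1f'(y+w)Q_y(w)\,dw,\label{eq:parts}\\
Q_{y+1}(w)-Q_y(w)=W(y+w)-W(y).\label{eq:shift}
\end{gather}
The first follows from $f(\sigma_i)=f(y+1)-\int_{\sigma_i-y}^1f'(y+w)\,dw$, and the second from the definitions.

Sum~\eqref{eq:shift} over $y=x,\dots,x+j-1$, where $j<L$. By~\eqref{eq:W} and our two assumptions,
\[
\int_0^1|Q_{x+j}(w)-Q_x(w)|\,dw=O(Lz^{-2}).
\]
Since $f'=O(z)$ on the block, replacing $Q_{x+j}$ by $Q_x$ in~\eqref{eq:parts} for $y=x+j$ causes an error of $O(L/z)=O(P^{-4/21})$. Therefore
\[
x_j:=n(x+j)-X(x+j)=F(j)+O(P^{-4/21}),
\]
where
\[
F(j)=2\pi f(x+j+1)-\int_0^1f'(x+j+w)Q_x(w)\,dw .
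\]
This function has the form required by Lemma~\ref{lem:round}, with $c=2\pi A$ and
\[
\beta=2\pi Be^{i\Omega}-i\Omega B\int_0^1e^{i\Omega w}Q_x(w)\,dw=2\pi B(1+O(\Omega)).
\]
Here we used $0\le Q_x\le W(x)=O(1)$, which follows from~\eqref{eq:W} and $X(x)\le L$. Now $n(x+j)$ is an integer and $X(x+j)\ge0$, so $X(x+j)\ge\{-x_j\}$. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Consider the weight function
\[
m(x)=A+B\,\frac{\Omega/2}{\sin(\Omega/2)}\cos\big(\Omega(x+\tfrac12)\big).
\]
It satisfies $\int_{\sigma-1}^\sigma m=f(\sigma)$ for every $\sigma$, and $m(x)=f(x+\frac12)+O(1)$. If $c_2$ is large enough, then $m$ is positive on $[-U-1,U+1]$, where $m(x)=f(x+1)(1+O(1/z))$. Hence every box contributes at most $1$ to $\int_{-U}^UmW$.

The integral of $m$ over $[-P,P]$ is $2PA$, and $m=O(1)$ within constant distance of $\pm P$. Also $\int_{-U}^Umz^{-4}\,dx=O(1)$. Applying Lemma~\ref{lem:excess} to $2P/L-O(P^{6/7}/L)$ non-overlapping blocks, and using $X\ge0$ elsewhere, we obtain
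\[
2|S|\ge\int_{-U}^UmW\,dx=4\pi PA+\int_{-U}^U\frac{m(x)}{f(x+1)}X(x)\,dx+O(1)\ge4\pi PA+P-O(P^{6/7}).
\]
This is the lower bound in~\eqref{eq:goal}, and~\eqref{eq:K} follows.

If $K(\eps)\le k$ then $\diam(k)\le2+\eps$, and if $K(\eps)>k$ then $\diam(k)\ge2+\eps$. So it remains to solve
\[
k=\frac{\pi^2}2\,\eps^{-3/2}\Big(1-\Big(\frac{13}{24}-\frac1{2\pi}\Big)\eps+O(\eps^{15/14})\Big)
\]
for $\eps$. This gives $\eps=\lambda_k-\frac23(\frac{13}{24}-\frac1{2\pi})\lambda_k^2+O(\lambda_k^{29/14})$, as claimed. The last statement of the theorem holds because the construction uses at most one shortcut per path.
\end{proof}

\section{Conclusions}

The value of $\diam(k)$ is now known for $k\le8$ and for $k=16,17$, and up to an error of $O(k^{-29/21})$ in general. We do not claim that this error term is optimal, and the cases $9\le k\le15$ remain open.

We have not decided whether combining shortcuts ever lowers the optimal diameter. It does not in any case that has been solved exactly, and by~\eqref{eq:K} it can save at most $O(k^{2/7})$ out of $k$ shortcuts. The same formula shows that a plateau starting at $k$ has length $O(k^{2/7})$. Are there infinitely many plateaus?

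\begin{thebibliography}{9}
\bibitem{ahn} H.-K. Ahn, S. Cabello, O. Cheong, D. Garijo, and J. Moon. Diameter and length of metric graphs. arXiv:2608.08716, 2026.
\bibitem{bae} S. W. Bae, M. de Berg, O. Cheong, J. Gudmundsson, and C. Levcopoulos. Shortcuts for the circle. \emph{Computational Geometry} 79 (2019), 37--54. arXiv:1612.02412.
\bibitem{cg} F. R. K. Chung and M. R. Garey. Diameter bounds for altered graphs. \emph{Journal of Graph Theory} 8 (1984), 511--534.
\bibitem{dc} J.-L. De Carufel, C. Grimm, A. Maheshwari, and M. Smid. Minimizing the continuous diameter when augmenting paths and cycles with shortcuts. In \emph{Proc.\ SWAT 2016}, 27:1--27:14.
\bibitem{grosse} U. Gro{\ss}e, J. Gudmundsson, C. Knauer, M. Smid, and F. Stehn. Fast algorithms for diameter-optimally augmenting paths and trees. arXiv:1607.05547, 2016.
\bibitem{kn} L. Kuipers and H. Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.
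\bibitem{rv} K. F. Roth and R. C. Vaughan. Inefficiency in packing squares with unit squares. \emph{Journal of Combinatorial Theory, Series A} 24 (1978), 170--186.
\bibitem{tit} E. C. Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}, 2nd edition. Oxford University Press, 1986.
\end{thebibliography}

\appendix
\section{Appendix: Numerical values}

All values are rounded.

\paragraph{The gain function.}
\[
\begin{array}{c|cccccccc}
a&0.1&0.4&0.7&0.87&1.12&1.3&1.4&1.89\\\hline
g(a)&0.000042&0.002716&0.01514&0.03008&0.06877&0.11517&0.15079&0.58519
\end{array}
\]
Further, $g'(1.12)=0.207$, $g'(1.95)=3.50$ and $g'(1.99)=9.01$.

\paragraph{Section~\ref{sec:eight}.}
\begin{gather*}
D=2.555424,\quad h=0.586169,\quad r_0=0.555657,\quad b=1.080801,\quad g(b)=0.061025,\\
G(1.6)=0.2953,\quad G(1.79)=0.4469,\quad G(1.86)=0.5437,\\
\alpha(D-1.6)=0.9961,\quad\alpha(D-1.79)=0.7855 .
\end{gather*}
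The bounds for double shortcuts come from $r(0.48)=0.61275$, $r(0.291)=0.57656$ and $r(0.156)=0.56150$. At these three levels, $r(t)-t$ is below $h-0.45$, $h-0.3$ and $h-0.18$, respectively.

\paragraph{Section~\ref{sec:sixteen}.}
\begin{gather*}
D=2.354822,\quad h=0.786771,\quad\tau h=0.309504,\quad\tau(h+\tfrac18)=0.358677,\\
g(D-0.4)=0.76087,\quad(16\tau-2\pi)h=0.00864 .
\end{gather*}
In Lemma~\ref{lem:area}, the products $XY$ are $0.3471$, $0.2564$, $0.2938$, $0.3252$ and $0.3568$. The mixed terms are $0.3290$, $0.3493$, $0.3435$ and $0.3544$.

\paragraph{Section~\ref{sec:equal}.}
The value of $2\pi/k+2\cos(\pi/k)$ is $2.5775$ for $k=9$ and $2.5304$ for $k=10$, while $\pi/2+1=2.570796$.

\end{document}
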